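\documentclass[fleqn,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof.]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\ $\square$\end{trivlist}}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}

\title{Overfull sets determine the size of maximum $\Delta$-edge-colorable subgraphs up to $o(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simple graph with $n$ vertices and maximum degree $\Delta$. A maximum $\Delta$-edge-colorable subgraph of $G$ misses fewer than $n/2$ edges, and disjoint overfull sets give a lower bound for the number of missed edges. The paper proves that this lower bound is always correct up to an additive error $O(n/\Delta^{1/800})$. This is an asymptotic form of the Overfull Conjecture in which no relation between $n$ and $\Delta$ is assumed. An error of order $n/\Delta$ cannot be avoided, and the statement is false for multigraphs. It follows that every simple $r$-graph has $r$ matchings which cover all but $O(n/r^{1/800})$ edges.
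\end{abstract}

\section{Introduction}

Graphs are finite and simple, unless they are called multigraphs, and $n$ denotes the number of vertices. For $S\subseteq V(G)$, let $E_G(S)$ be the set of edges with both ends in $S$, and $\partial_G(S)$ the set of edges leaving $S$. We omit the index if the graph is clear. The set $S$ is \emph{odd} if $|S|$ is odd. We write $d_G(v)$ for the degree of $v$, $\Delta=\Delta(G)$ for the maximum degree and $\chi'(G)$ for the chromatic index. An \emph{$r$-graph} is an $r$-regular graph with $|\partial(S)|\geq r$ for every odd set $S$. If $x$ is a function on the edges, then $x(F)=\sum_{e\in F}x(e)$. The convex hull of the incidence vectors of the matchings of $G$ is denoted by $P(G)$. We need three classical theorems.

\begin{theorem}(K\"onig) If $G$ is bipartite, then $\chi'(G)=\Delta(G)$.
\end{theorem}

\begin{theorem}(Vizing) Every graph $G$ satisfies $\chi'(G)\leq\Delta(G)+1$.
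\end{theorem}

\begin{theorem}\label{Edmonds}(Edmonds \cite{Edmonds}) A function $x\geq0$ on $E(G)$ belongs to $P(G)$ if and only if $x(\partial(v))\leq1$ for every vertex $v$, and $x(E(S))\leq(|S|-1)/2$ for every odd set $S$.
\end{theorem}

Graphs with $\chi'(G)=\Delta$ are \emph{class I}, and the others are \emph{class II}. Following Mkrtchyan and Steffen \cite{MS}, let $r_e(G)$ be the number of edges outside a maximum $\Delta$-edge-colorable subgraph of $G$. These edges are called \emph{uncolored}. It is NP-complete to decide whether $r_e(G)=0$ \cite{Holyer}. Deleting a smallest class of a $(\Delta+1)$-edge-coloring shows that $r_e(G)<n/2$, and complete graphs of odd order show that the factor $1/2$ cannot be improved. Bounds in terms of the girth are proved in \cite{MS}, and bounds for small $\Delta$ in \cite{AH,KK}.

There is one obvious reason for edges to be uncolored. For an odd set $S$ and an integer $k$, let
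\[
\ex_k(S)=|E(S)|-k\,\frac{|S|-1}{2}.
\]
The set $S$ is \emph{$k$-overfull} if $\ex_k(S)>0$. The \emph{excess} $\ex_k(G)$ is the maximum of $\sum_{S\in\cS}\ex_k(S)$ over all, possibly empty, families $\cS$ of pairwise disjoint odd sets. For $k=\Delta$ we say \emph{overfull} and write $\ex(G)$. Since a matching has at most $(|S|-1)/2$ edges inside $S$, we have $r_e(G)\geq\ex(G)$.

A central question on class II graphs is to what extent this is the only reason. The Overfull Conjecture of Chetwynd and Hilton \cite{CH} says that $\ex(G)=0$ implies $r_e(G)=0$, provided that $\Delta>n/3$. There are strong results for graphs whose maximum degree is linear in $n$ \cite{CFS,CMS,CKLOT,PS}, and for pseudorandom graphs \cite{FJ}. In general the implication is false. The theorem of Kahn \cite{Kahn} and the proof of the Goldberg--Seymour Conjecture \cite{CJZ} relate odd sets to the chromatic index of every multigraph. However, both allow at least $\Delta+1$ colors, and a single additional color may be used on $n/2$ edges.

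The aim of this paper is to show that overfull sets account for the uncolored edges of every graph, up to an error which is $o(n)$ as $\Delta\to\infty$. We prove that there is an absolute constant $C$ such that
\[
\ex(G)\leq r_e(G)\leq\ex(G)+C\,\frac{n}{\Delta^{1/800}}.
\]
No density, regularity, connectivity or expansion is assumed. We have not optimized the exponent, but it cannot be larger than $1$. We then deduce results on the location of the uncolored edges, on the computation of $r_e(G)$, and on disjoint perfect matchings in $r$-graphs.

The proof removes random matchings in such a way that almost no excess is created, until the maximum degree is a small power of $\Delta$. What is left is colored together with a bipartite subgraph which was set aside at the beginning. Removing random matchings with prescribed marginals is the strategy of Kahn \cite{Kahn}. Extending matchings into a bipartite graph and finishing with K\"onig's theorem is a method from the dense case, see Perkovi\'c and Reed \cite{PR}. We also use Karger's ideas of sampling cuts and of counting them by means of tree packings \cite{Karger1,Karger2}. The difficulty is that a color class may lose only $o(n/\Delta)$ edges on average, and that factors $\log n$ are not affordable. We obtain this precision from a bound on the number of cuts in which $\log\Delta$ takes the place of $\log n$.

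All constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and ``large'' means larger than a suitable absolute constant.

\section{Maximum $\Delta$-edge-colorable subgraphs: Overfull sets}

A $k$-overfull set has more than $k$ vertices. If $\Delta(G)\leq k$ and $S$ is odd, then
\begin{equation}\label{excut}
2\ex_k(S)\leq k-|\partial(S)|,
\end{equation}
with equality if $G$ is $k$-regular. Thus the $k$-graphs are the $k$-regular graphs without $k$-overfull sets. In a $k$-regular graph we also have
\begin{equation}\label{small}
|\partial(S)|\geq k|S|/2\quad\text{whenever } |S|\leq k/2.
\end{equation}

We first show that all overfull sets can be destroyed by deleting only $\ex(G)$ edges. The proof is an uncrossing argument of a standard type, cf.\ \cite{Seymour}. It also gives a fractional version, which will be needed later.

\begin{lemma}\label{clean} Let $G$ be a graph.
\begin{enumerate}
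\item Let $y\geq0$ be a function on $E(G)$ with $y(\partial(v))\leq1$ for all $v$. Then there are $x\in P(G)$ with $x\leq y$ and a family $\cS$ of disjoint odd sets, each of size at least $3$, such that
\[
y(E(G))-x(E(G))=\sum_{S\in\cS}\Bigl(y(E(S))-\frac{|S|-1}{2}\Bigr).
\]
\item If $\Delta(G)\leq k$, then every edge-maximal spanning subgraph of $G$ without a $k$-overfull set has exactly $|E(G)|-\ex_k(G)$ edges.
\end{enumerate}
\end{lemma}

\begin{proof} 1. Choose $x\in P(G)$ maximal subject to $x\leq y$. The function
\[
b(S)=|S|-2x(E(S))=x(\partial(S))+\sum_{v\in S}\bigl(1-x(\partial(v))\bigr)
\]
is submodular, and $b(S)\geq1$ for odd $S$. Call an odd set \emph{tight} if $b(S)=1$, and an edge \emph{reduced} if $x(e)<y(e)$. Both ends $v$ of a reduced edge satisfy $x(\partial(v))<1$. Hence, by Theorem \ref{Edmonds} and maximality, every reduced edge lies inside a tight set. Choose a family $\cS$ of tight sets such that every reduced edge lies inside one of them, and $\sum_{S\in\cS}|S|$ is minimum. It contains no singletons.

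Assume that two members $S,T$ intersect. If $|S\cap T|$ is odd, then $b(S\cup T)\leq2-b(S\cap T)\leq1$, and we can replace $S,T$ by $S\cup T$. If $|S\cap T|$ is even, then $S\setminus T$ and $T\setminus S$ are odd, and
\[
2=b(S)+b(T)\geq b(S\setminus T)+b(T\setminus S)+2\sum_{v\in S\cap T}\bigl(1-x(\partial(v))\bigr).
\]
So both differences are tight, no reduced edge has an end in $S\cap T$, and we can replace $S,T$ by $S\setminus T,T\setminus S$. Both cases contradict the choice of $\cS$. Thus its members are disjoint, and the formula follows.

2. At least $\ex_k(G)$ edges are missing from such a subgraph $G'$. Let $y$ and $x$ be $1/k$ times the incidence vectors of $E(G)$ and $E(G')$. Then $x\in P(G)$. Adding an edge of $G$ to $G'$ creates a $k$-overfull set, and this set is tight since $k(|S|-1)/2$ is an integer. So every reduced edge lies inside a tight set. The argument above now shows that at most $\ex_k(G)$ edges are missing.
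\end{proof}

The next lemma allows us to work with regular graphs.

\begin{lemma}\label{embed} Let $G$ be a graph with $\Delta(G)\leq k$ and without a $k$-overfull set. Then there is a $k$-graph which has a disjoint union of copies of $G$ as a spanning subgraph.
\end{lemma}

\begin{proof} Take a copy of $G$ for each $a\in\{0,1\}^k$. For each $v\in V(G)$ and $1\leq j\leq k-d_G(v)$, join two copies of $v$ whenever their indices differ exactly in coordinate $j$. These edges are of \emph{type} $(v,j)$. The resulting graph $G^*$ is $k$-regular.

By Theorem \ref{Edmonds}, $G$ has a random matching which contains each edge with probability $1/k$. It misses $v$ with probability $(k-d_G(v))/k$. Use this matching in all copies. For each missed vertex $v$, choose $j\in\{1,\dots,k-d_G(v)\}$ uniformly, and add all edges of type $(v,j)$. We obtain a random perfect matching of $G^*$ which contains each edge with probability $1/k$. It meets $\partial(S)$ for every odd set $S$, and hence $|\partial(S)|\geq k$.
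\end{proof}

\section{Maximum $\Delta$-edge-colorable subgraphs: Cuts and matchings}

Throughout this section $k$ is large. Our goal is Theorem \ref{round}, which removes many matchings at once and creates very little excess. We start with the number of cuts of a given size.

\begin{lemma}\label{trees} Let $G$ be a $k$-regular graph.
\begin{enumerate}
\item For every integer $1\leq\ell\leq k/8$ there is a partition of $V(G)$ into at most $4n/k$ parts, such that each part induces a graph with $\ell$ edge-disjoint spanning trees, and at most $4\ell n/k$ edges join different parts. A part may be a single vertex.
\item For every $f\geq0$, at most $k^{9(n+f)/k}$ sets $S$ satisfy $|\partial(S)|\leq f$.
\end{enumerate}
\end{lemma}

\begin{proof} 1. For a partition $\mathcal P$, let $e(\mathcal P)$ be the number of edges joining different parts. Choose a partition $\mathcal P$ of $V(G)$ which minimizes $e(\mathcal P)-\ell|\mathcal P|$. Every partition $\mathcal Q$ of one of its parts satisfies $e(\mathcal Q)\geq\ell(|\mathcal Q|-1)$. By the theorem of Nash-Williams and Tutte \cite{NW,Tutte}, this condition is equivalent to the existence of $\ell$ edge-disjoint spanning trees in that part.

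Comparison with the trivial partition gives $e(\mathcal P)\leq\ell|\mathcal P|$. By (\ref{small}), at most $4e(\mathcal P)/k\leq|\mathcal P|/2$ parts have size at most $k/2$. At most $2n/k$ parts are larger. Thus $|\mathcal P|\leq4n/k$ and $e(\mathcal P)\leq4\ell n/k$.

2. Take $\ell=\lfloor k/8\rfloor$. The first statement gives $\ell$ edge-disjoint spanning forests, each with at most $4n/k$ components. If $|\partial(S)|\leq f$, then one of them has at most $j=\lfloor9f/k\rfloor$ edges in $\partial(S)$. The set $S$ is determined by this forest, by these edges, and by one bit for each component. Since $\sum_{i\leq j}\binom ni\leq k^j(1+1/k)^n$ and $n>k$, the number of possibilities is at most $k\cdot k^je^{n/k}\cdot2^{4n/k}\leq k^{9(n+f)/k}$.
\end{proof}

For a function $\phi$ on $V(G)$ and an edge $e=uv$, let $\phi(e)=\phi(u)+\phi(v)$, and let $\|\phi\|=\sum_{e\in E(G)}|\phi(e)|$. For a family $\cS$ of disjoint vertex sets, let $c_G(\cS)=\sum_{S\in\cS}|\partial_G(S)|$. We say that a spanning subgraph $R$ of $G$ is a \emph{$(p,\eta)$-sample} if the following two conditions hold.

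\begin{enumerate}
\item[(a)] For every $\phi:V(G)\to\{-1,0,1\}$, both functions $\psi(e)=\phi(e)$ and $\psi(e)=|\phi(e)|$ satisfy
$|\psi(E(R))-p\,\psi(E(G))|\leq\eta p(n+\|\phi\|)$.
\item[(b)] For every family $\cS$ of disjoint vertex sets,
$|c_R(\cS)-p\,c_G(\cS)|\leq\eta p(n+c_G(\cS))$.
\end{enumerate}

\begin{lemma}\label{sample} Let $G$ be $k$-regular, and let $0<p,\eta\leq1$ with $\eta^2pk\geq(\log k)^2$. If each edge of $G$ is put into $R$ independently with probability $p$, then $R$ is a $(p,\eta)$-sample with probability at least $1-k^{-2}$.
\end{lemma}

\begin{proof} For each integer $f\geq0$, let $\mathcal F_f$ consist of all cuts $\partial(S)$ of size $f$, and of all sets $\{e:\phi(e)=i\}$, where $i\in\{\pm1,\pm2\}$ and $\phi:V(G)\to\{-1,0,1\}$ satisfies $\|\phi\|=f$. Each member of $\mathcal F_f$ has at most $f$ edges.

Consider the bipartite double cover of $G$. It has vertices $v^+,v^-$ for $v\in V(G)$, and edges $u^+v^-,u^-v^+$ for $uv\in E(G)$. The set $\{v^+:\phi(v)=1\}\cup\{v^-:\phi(v)=-1\}$ determines $\phi$, and exactly $\|\phi\|$ edges leave it. Lemma \ref{trees}, applied to $G$ and to the double cover, gives $|\mathcal F_f|\leq5k^{18(n+f)/k}$.

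By Chernoff's bound, a given $F\in\mathcal F_f$ violates
\begin{equation}\label{accurate}
\bigl||F\cap E(R)|-p|F|\bigr|\leq\eta p(n+f)/6
\end{equation}
with probability at most $2\exp(-\eta^2p(n+f)/108)\leq2k^{-25(n+f)/k}$. Since $n>k$, we have $10\sum_{f\geq0}k^{-7(n+f)/k}\leq k^{-2}$. So with the required probability, (\ref{accurate}) holds for all $f$ and $F$.

Adding up over the four values of $i$ gives (a). For (b), let $X$ be the union of $\cS$, and $X'$ the union of a uniformly random subfamily. Then $c_G(\cS)=4\,\mathbb E|\partial_G(X')|-|\partial_G(X)|$, and the same identity holds in $R$. All these cuts have at most $c_G(\cS)$ edges in $G$. Hence (b) follows from (\ref{accurate}).
\end{proof}

A sample of a $k$-graph has an almost perfect fractional matching in which no edge gets much more than its share.

\begin{lemma}\label{fractional} Let $R$ be a $(p,\eps)$-sample of a $k$-graph $G$, where $\eps\leq1/10$, and let $D=pk$. Then there is $x\in P(R)$ such that $x(e)\leq(1+2\eps)/D$ for all $e$, and $x(E(R))\geq n/2-9\eps n/k$.
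\end{lemma}

\begin{proof} Among all functions $y$ on $E(R)$ with $|y(e)-1/D|\leq2\eps/D$ for all $e$, choose one which minimizes $\sum_v|y(\partial_R(v))-1|$. Note that $\sum_v\phi(v)=\frac pD\sum_{e\in E(G)}\phi(e)$ for every $\phi$. By the minimax theorem, the minimum is therefore equal to the maximum of
\begin{equation}\label{dual}
\frac1D\Bigl(\sum_{e\in E(R)}\phi(e)-p\sum_{e\in E(G)}\phi(e)-2\eps\sum_{e\in E(R)}|\phi(e)|\Bigr)
\end{equation}
over all $\phi:V(G)\to[-1,1]$. Choose $\tau\in[0,1]$ uniformly, and let $\phi_\tau(v)$ be the sign of $\phi(v)$ if $|\phi(v)|>\tau$, and $0$ otherwise. Then $\mathbb E\,\phi_\tau(e)=\phi(e)$ and $\mathbb E|\phi_\tau(e)|=|\phi(e)|$. So the maximum is attained by a function $\phi$ with values in $\{-1,0,1\}$. With $f=\|\phi\|$, condition (a) bounds (\ref{dual}) by
\[
\frac1k\Bigl(\eps(n+f)-2\eps\bigl(f-\eps(n+f)\bigr)\Bigr)\leq\frac{2\eps n}{k}.
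\]
Hence we can decrease $y$ by at most $2\eps n/k$ in total, and obtain $y'\geq0$ with $y'(\partial_R(v))\leq1$ for all $v$. Moreover, $y'(E(R))\geq n/2-3\eps n/k$.

Apply Lemma \ref{clean} to $R$ and $y'$, and let $x$ and $\cS$ be the result. Using (b), we get
\begin{align*}
2\bigl(y'(E(R))-x(E(R))\bigr)&\leq\sum_{S\in\cS}\bigl(1-y'(\partial_R(S))\bigr)
\leq|\cS|-\frac{1-2\eps}{D}\,c_R(\cS)+\frac{4\eps n}{k}\\
&\leq\sum_{S\in\cS}\Bigl(1-(1-3\eps)\frac{|\partial_G(S)|}{k}\Bigr)+\frac{5\eps n}{k}.
\end{align*}
By (\ref{small}), the terms with $3\leq|S|\leq k/2$ are negative. There are at most $2n/k$ other terms, and each is at most $3\eps$ since $G$ is a $k$-graph. So the right-hand side is at most $11\eps n/k$, and $x$ is as required.
\end{proof}

\begin{theorem}\label{round} Let $k$ be large and $s=\lfloor k^{4/5}/100\rfloor$. Let $G$ be a graph with $\Delta(G)\leq k$ and without a $k$-overfull set. Then one can remove $s$ matchings and $O(nsk^{-21/20})$ further edges from $G$, such that the remaining graph has maximum degree at most $k-s$ and no $(k-s)$-overfull set.
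\end{theorem}

\begin{proof} We may assume that $G$ is a $k$-graph. Otherwise apply the statement to the graph of Lemma \ref{embed}, and restrict to a copy of $G$ which contains the fewest of the further edges. Put
\[
\eps=k^{-1/20},\quad D=k^{1/5},\quad p=D/k,\quad\theta=sp,\quad\eta=k^{-1/3},\quad L=\eps ns/k.
\]
Then $1/200\leq\theta\leq1/100$ and $L=\Omega(nk^{-1/4})$. We have to show that $O(L)$ further edges suffice.

\medskip
\noindent Step 1: A small family of sets.
Take the partition of Lemma \ref{trees} for $\ell=\lceil\eps k\rceil$, and let $E_0$ be the set of edges joining different parts. Then $|E_0|\leq8\eps n$. Write $\partial^\circ(T)=\partial_G(T)\setminus E_0$. Let $\mathcal T$ be the family of all nonempty proper subsets $T$ of a part, such that $G[T]$ is connected, $|T|\leq k^2$ and $|\partial^\circ(T)|\leq2k$. Each $T\in\mathcal T$ satisfies $|\partial^\circ(T)|\geq\ell$. We claim that
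\begin{equation}\label{count}
|\mathcal T|\leq nk^{13/\eps}.
\end{equation}
Given $T\in\mathcal T$, one of the $\ell$ trees of its part has at most $j=\lfloor2/\eps\rfloor$ edges in $\partial^\circ(T)$. So $T$ induces at most $j$ components in this tree. Since $G[T]$ is connected, they can be ordered such that each but the first is joined by an edge of $G$ to an earlier one. Explore them in this order by breadth-first search in the tree. At most $2k^2$ tree edges are inspected. The set $T$ is determined by the first vertex, by the tree, by the positions in the search of the at most $j$ edges which leave $T$, and by one edge of $G$ leading from the vertices already found to each new component. This gives at most $nk(2k^2+1)^j(k^3+1)^j$ possibilities, and (\ref{count}) follows.

\medskip
\noindent Step 2: Choosing the matchings.
Distribute the edges independently to edge-disjoint spanning subgraphs $R_1,\dots,R_s$, where an edge goes to any given $R_i$ with probability $p$, and to none of them with probability $1-\theta$. Let $R$ be their union. By Lemma \ref{sample}, with probability at least $1-1/k$,
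\begin{enumerate}
\item[(i)] each $R_i$ is a $(p,\eps)$-sample, and $R$ is a $(\theta,\eta)$-sample.
\end{enumerate}
Given $R_1,\dots,R_s$, choose matchings $M_i\subseteq E(R_i)$ independently as follows. If $R_i$ is a $(p,\eps)$-sample, then $M_i$ contains each edge $e$ with the probability $x(e)$ given by Lemma \ref{fractional}. Otherwise $M_i=\emptyset$. Let $M=M_1\cup\dots\cup M_s$, and let $u(v)$ be the number of the $M_i$ which miss $v$. Given (i), the expectation of $\sum_vu(v)$ is at most $18L$. Furthermore, $\mathbb E|M\cap E_0|\leq2\theta|E_0|/D\leq16L$. By Markov's inequality, with probability at least $1/2$ we have (i) and
\begin{enumerate}
\item[(ii)] $\sum_vu(v)\leq100L$ and $|M\cap E_0|\leq100L$.
\end{enumerate}
Call $T\in\mathcal T$ \emph{bad} if
\[
|M\cap\partial^\circ(T)|>\frac{1+2\eps}{D}\,|E(R)\cap\partial^\circ(T)|+\eps^2s.
\]
The number $|E(R_i)\cap\partial^\circ(T)|$ is binomial with mean at most $2D$. So with probability at least $1-s2^{-20D}$, it is at most $20D$ for all $i$. Fix such $R_1,\dots,R_s$. Then $|M\cap\partial^\circ(T)|$ is a sum of $s$ independent variables with values in $[0,20D]$, and its mean is at most $\frac{1+2\eps}{D}|E(R)\cap\partial^\circ(T)|$. By Hoeffding's inequality, $T$ is bad with probability at most
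\[
s2^{-20D}+\exp\Bigl(-\frac{\eps^4s}{200D^2}\Bigr)=\exp\bigl(-\Omega(k^{1/5})\bigr).
\]
By (\ref{count}), the expected number of bad sets is $n\exp(-\Omega(k^{1/5}))$. Thus we can fix an outcome which satisfies (i), (ii) and
\begin{enumerate}
\item[(iii)] at most $n/k^2$ sets are bad.
\end{enumerate}

\noindent Step 3: The excess of the remaining graph.
A vertex $v$ has degree $k-s+u(v)$ in $G-M$. Delete at most $100L$ edges from $G-M$ to obtain a graph $G'$ with $\Delta(G')\leq k-s$. By Lemma \ref{clean}, it suffices to prove that $\ex_{k-s}(G')=O(L)$.

Let $\cS$ be a family of disjoint $(k-s)$-overfull sets of $G'$ which attains the excess. Its members have more than $k/2$ vertices, so $|\cS|\leq2n/k$. By (\ref{excut}),
\[
2\ex_{k-s}(G')\leq200L+\sum_{S\in\cS}g(S),\quad\text{where } g(S)=k-s-|\partial_G(S)|+|M\cap\partial_G(S)|.
\]
We divide $\cS$ into three subfamilies.

Let $\cS_1$ consist of the sets with $|\partial_G(S)|>2k$. They satisfy $g(S)\leq|\partial_R(S)|-|\partial_G(S)|/2$. By (i), their total contribution is at most
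\[
(\theta+\eta\theta-1/2)\,c_G(\cS_1)+\eta\theta n\leq\eta n=O(L).
\]

Let $\cS_2$ consist of those remaining sets $S$ for which $|S|>k^2$, or some component of $G[S]-E_0$ is bad. By (iii) we have $|\cS_2|\leq2n/k^2$. Since $g(S)\leq k$, they contribute at most $2n/k=O(L)$.

Let $\cS_3$ be the rest, and let $S\in\cS_3$. The set $\partial^\circ(S)$ has at most $2k$ edges, and it is the disjoint union of the sets $\partial^\circ(T)$, where $T$ runs through the components of $G[S]-E_0$. If $T$ is a whole part, then $\partial^\circ(T)$ is empty. The other components belong to $\mathcal T$, they are not bad, and there are at most $2k/\ell\leq2/\eps$ of them. Therefore
\[
|M\cap\partial_G(S)|\leq\frac{1+2\eps}{D}\,|\partial_R(S)|+2\eps s+|M\cap E_0\cap\partial_G(S)|.
\]
Let $c=c_G(\cS_3)$. Since $G$ is a $k$-graph, $k|\cS_3|\leq c\leq2k|\cS_3|\leq4n$. By (i) we have $c_R(\cS_3)\leq\theta(c+5\eta n)$. Using $\theta/D=s/k$, $\eta\leq\eps$ and (ii), we obtain
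\[
\sum_{S\in\cS_3}g(S)\leq(k-s)|\cS_3|-c+\frac sk\,c+O(L)=\Bigl(1-\frac sk\Bigr)\bigl(k|\cS_3|-c\bigr)+O(L).
\]
The first term on the right is not positive, and this completes the proof.
\end{proof}

\begin{corollary}\label{bulk} Let $w$ be large and $k\geq w$. Let $G$ be a graph with $\Delta(G)\leq k$ and without a $k$-overfull set. Then for some positive integer $z\leq w$, one can remove $k-z$ matchings and $O(nw^{-1/20})$ further edges from $G$, such that the remaining graph has maximum degree at most $z$.
\end{corollary}

\begin{proof} Apply Theorem \ref{round} repeatedly, until the degree bound reaches a value $z\leq w$. Then $z\geq w/2$. If the successive bounds are $k=k_0>k_1>\dots>k_m=z$, then the number of further edges is at most $O(n)$ times
\[
\sum_{i<m}(k_i-k_{i+1})k_i^{-21/20}\leq\int_z^\infty\xi^{-21/20}\,d\xi=20z^{-1/20},
\]
as required.
\end{proof}

\section{Maximum $\Delta$-edge-colorable subgraphs: Size}

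If we continued down to a constant degree, then Corollary \ref{bulk} would only give a loss of $O(n)$ edges. The following lemma allows us to stop earlier.

\begin{lemma}\label{absorb} Let $w$ be a large integer, $1\leq z\leq w$ and $h=w^9$. Let $Z$ and $B$ be edge-disjoint graphs on the same $n$ vertices, such that $\Delta(Z)\leq z$, $\Delta(B)\leq h$ and $B$ is bipartite. If $Z\cup B$ has at least $n(z+h)/2-\Lambda$ edges, then it becomes $(z+h)$-edge-colorable after deleting $O(\Lambda+n/w)$ edges.
\end{lemma}

\begin{proof} We first note that for every real $m>0$, a bipartite graph $J$ has a matching which misses at most
\begin{equation}\label{missed}
\frac1m\sum_{v\in V(J)}|d_J(v)-m|
\end{equation}
vertices. Indeed, let $x(uv)=1/\max\{m,d_J(u),d_J(v)\}$. Since $J$ is bipartite, $x\in P(J)$. Moreover, $m\,x(E(J))\geq|E(J)|-\sum_v\max\{d_J(v)-m,0\}$, and so $|V(J)|-2x(E(J))$ is bounded by (\ref{missed}).

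Let $t=w^3$, and give each edge of $Z$ independently a uniformly random color from $\{1,\dots,t\}$. Let $U_i$ be the set of ends of the edges of color $i$. After defining these sets, delete every edge of $Z$ which is adjacent to an edge of the same color. The expected number of deleted edges is at most $nz^2/t\leq n/w$.

For $i=1,\dots,t$ in turn, let $N_i$ be a maximum matching of the graph $J_i$, which is obtained from $B-U_i$ by removing the edges of $N_1,\dots,N_{i-1}$. Give color $i$ to $N_i$. The coloring remains proper. Let $u(v)$ be the number of indices $i$ such that $v\notin U_i$ and $N_i$ misses $v$. Since $v$ lies in at most $z$ of the sets $U_i$, it is incident to at most $h+z-t+u(v)$ uncolored edges of $B$. After deleting at most $\sum_vu(v)$ edges, K\"onig's theorem colors the rest of $B$ with $h+z-t$ new colors. It remains to bound the expectation of $\sum_vu(v)$.

Let $m=h(1-z/t)$ and $X_{v,i}=|N_B(v)\cap U_i|$, where $N_B(v)$ is the set of neighbors of $v$ in $B$. For $v\notin U_i$,
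\[
|d_{J_i}(v)-m|\leq(h-d_B(v))+|X_{v,i}-hz/t|+t.
\]
A vertex $a$ lies in $U_i$ with a probability between $d_Z(a)/t-z^2/t^2$ and $z/t$. Hence
\[
|\mathbb E X_{v,i}-hz/t|\leq(h-d_B(v))+\frac1t\sum_{a\in N_B(v)}(z-d_Z(a))+\frac{hz^2}{t^2}.
\]
For distinct vertices $a,a'$ which are not adjacent in $Z$, the events $a\in U_i$ and $a'\in U_i$ are independent. So the variance of $X_{v,i}$ is at most $h(z+1)$. By assumption, both $\sum_v(h-d_B(v))$ and $\sum_v(z-d_Z(v))$ are at most $2\Lambda$. Now (\ref{missed}) gives
\[
\mathbb E\sum_vu(v)\leq\frac tm\Bigl(4\Lambda+\frac{2\Lambda h}{t}+\frac{nhz^2}{t^2}+n\sqrt{h(z+1)}+nt\Bigr).
\]
Since $m\geq h/2$, $t=w^3$ and $h=w^9$, this is $O(\Lambda+n/w)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main} There is a constant $C$ such that every simple graph $G$ with $n$ vertices and maximum degree $\Delta\geq1$ satisfies
\[
\ex(G)\leq r_e(G)\leq\ex(G)+Cn\Delta^{-1/800}.
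\]
\end{theorem}

\begin{proof} Only the upper bound has to be proved. Since $r_e(G)<n/2$, we may assume that $\Delta$ is large. By Lemma \ref{clean}, we can destroy all $\Delta$-overfull sets by deleting $\ex(G)$ edges. By Lemma \ref{embed}, and by averaging over the copies, it then suffices to show that every $\Delta$-graph $G$ satisfies $r_e(G)=O(n\Delta^{-1/800})$. Put
\[
w=\lfloor\Delta^{1/40}\rfloor,\qquad h=w^9,\qquad p=\Delta^{-1/2},\qquad m=\lceil p\Delta/2\rceil.
\]

We first set aside a bipartite subgraph. Let $R$ contain each edge of $G$ independently with probability $p$. Take a uniformly random bipartition of $V(G)$, and let $R'$ consist of the edges of $R$ between the two sides. Each degree of $R'$ is binomial with parameters $\Delta$ and $p/2$, and so $\mathbb E|d_{R'}(v)-m|\leq2\Delta^{1/4}$. By Markov's inequality and Lemma \ref{sample}, we can fix an outcome such that $R$ is a $(p,1)$-sample and
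\[
\sum_v|d_{R'}(v)-m|\leq4n\Delta^{1/4}.
\]
Deleting at most $\sum_v\max\{d_{R'}(v)-m,0\}$ edges from $R'$ gives a graph $R''$ with $\Delta(R'')\leq m$ and $\sum_v(m-d_{R''}(v))\leq4n\Delta^{1/4}$. Color $R''$ with $m$ colors by K\"onig's theorem, and let $B$ be the union of the $h$ largest color classes. Then $B$ is bipartite, $\Delta(B)\leq h$, and
\[
\sum_v(h-d_B(v))\leq\frac hm\cdot4n\Delta^{1/4}\leq\frac{8n}{w}.
\]

Hence we can delete at most $8n/w$ edges from $G-E(B)$ to obtain a graph $G'$ with $\Delta(G')\leq k$, where $k=\Delta-h$. Let $\cS$ be a family of disjoint $k$-overfull sets of $G'$ which attains $\ex_k(G')$. Then $|\cS|\leq2n/\Delta$ and $c_G(\cS)\geq\Delta|\cS|$. Since $B\subseteq R$, we have $c_B(\cS)\leq2p\,c_G(\cS)+pn$. By (\ref{excut}),
\[
2\ex_k(G')\leq\Delta|\cS|-(1-2p)\,c_G(\cS)+pn+\frac{16n}{w}\leq5pn+\frac{16n}{w}=O(n/w).
\]
Delete $\ex_k(G')$ edges from $G'$ according to Lemma \ref{clean}, and apply Corollary \ref{bulk} to the result.

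We have now partitioned $E(G)$ into $\Delta-h-z$ matchings, the graph $B$, a graph $Z$ with $\Delta(Z)\leq z\leq w$, and a set of $\Lambda=O(nw^{-1/20})$ deleted edges. Each matching has at most $n/2$ edges, so $Z\cup B$ has at least $n(z+h)/2-\Lambda$ edges. By Lemma \ref{absorb}, all but $O(\Lambda+n/w)$ of them can be colored with the remaining $z+h$ colors. Thus $r_e(G)=O(nw^{-1/20})=O(n\Delta^{-1/800})$.
\end{proof}

A construction of Meredith \cite{Meredith} shows that the error term cannot be replaced by $o(n/\Delta)$, and that the theorem does not extend to multigraphs.

\begin{lemma}\label{example} For each $\Delta\geq3$ there are arbitrarily large multigraphs of maximum degree $\Delta$ with $\ex(G)=0$ and $r_e(G)\geq n/10$. There are also arbitrarily large simple graphs of maximum degree $\Delta$ with $\ex(G)=0$ and $r_e(G)\geq n/(20\Delta)$.
\end{lemma}

\begin{proof} Let $Q$ be obtained from the Petersen graph by adding $\Delta-3$ copies of a perfect matching $M$. Then $Q$ is $\Delta$-regular, and at least $\Delta$ edges leave every odd set. Each of the other five perfect matchings of the Petersen graph has four of the ten edges outside $M$, and any two of them share such an edge. Hence $Q$ is class II.

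Replace each vertex of $Q$ by a copy of $K_{\Delta,\Delta-1}$, and attach its $\Delta$ edges to distinct vertices of the larger side. The resulting graph $Q'$ is simple and $\Delta$-regular, and it has fewer than $20\Delta$ vertices. Every perfect matching of $Q'$ has exactly one edge leaving each copy, so $Q'$ is class II. By Theorem \ref{Edmonds}, which also holds for multigraphs, $Q$ has a random perfect matching containing each edge with probability $1/\Delta$. Extending it uniformly inside each copy gives one for $Q'$, and hence $\ex(Q')=0$. Disjoint copies of $Q$ and of $Q'$ have the desired properties.
\end{proof}

\subsection{Consequences}

Let $C$ be the constant of Theorem \ref{main}. The theorem locates the uncolored edges of all maximum $\Delta$-edge-colorable subgraphs at once.

\begin{corollary} Let $G$ be a simple graph with $\Delta\geq1$, and let $\beta=Cn\Delta^{-1/800}$.
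\begin{enumerate}
\item There is a family $\cS$ of disjoint overfull sets such that, for every maximum $\Delta$-edge-colorable subgraph of $G$, all but at most $\beta$ uncolored edges lie inside members of $\cS$.
\item $G$ has a $(\Delta+1)$-edge-coloring in which one color is used at most $\ex(G)+\beta$ times.
\item $r_e(G)$ can be computed in polynomial time up to an additive error $\beta$.
\item If $G$ has no cycle of length four, then $r_e(G)=O(n\Delta^{-1/800})$.
\end{enumerate}
\end{corollary}

\begin{proof} 1. Take a family which attains $\ex(G)$. Each member $S$ contains at least $\ex_\Delta(S)$ uncolored edges.

2. Mkrtchyan and Steffen \cite{MS} proved that, in a simple graph, a maximum $\Delta$-edge-colorable subgraph can be chosen such that no two uncolored edges are adjacent. Use the additional color on these edges.

3. The odd set constraints of Theorem \ref{Edmonds} can be tested in polynomial time \cite{PadbergRao}. So an edge-maximal subgraph without a $\Delta$-overfull set can be found greedily. By Lemma \ref{clean}, this determines $\ex(G)$.

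4. We may assume that $\Delta\geq3$. An overfull set $S$ induces a graph of average degree more than $\Delta-1$. Counting paths of length two gives $|S|>(\Delta-1)(\Delta-2)$. Since $\ex_\Delta(S)\leq\Delta/2$, we get $\ex(G)=O(n/\Delta)$.
\end{proof}

For every $r\geq3$, Rizzi \cite{Rizzi} constructed $r$-graphs, with multiple edges, which do not have two disjoint perfect matchings. They can be made simple as in Lemma \ref{example}. Nevertheless, every simple $r$-graph is close to having a $1$-factorization.

\begin{corollary}\label{rgraph} Every simple $r$-graph has $r$ pairwise disjoint matchings which cover all but at most $Cnr^{-1/800}$ edges. At least $r-Cnr^{-1/800}$ of them are perfect.
\end{corollary}

\begin{proof} An $r$-graph has excess $0$ and $rn/2$ edges, and a matching which is not perfect has at most $n/2-1$ edges.
\end{proof}

In particular, simple $r$-graphs of order $o(r^{1+1/800})$ have $(1-o(1))r$ pairwise disjoint perfect matchings.

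\section{Discussion and some Conjectures}

Theorem \ref{main} is an approximate result. It does not decide whether a graph is class I, and it does not settle the conjecture of \cite{MS} on the uncolored edges of multigraphs. By Lemma \ref{example}, the worst case of $(r_e(G)-\ex(G))/n$ over simple graphs of maximum degree $\Delta\geq3$ lies between $1/(20\Delta)$ and $C\Delta^{-1/800}$. We expect that the lower bound has the correct order.

\begin{conjecture} There is a constant $C$ such that $r_e(G)\leq\ex(G)+Cn/\Delta$ for every simple graph $G$.
\end{conjecture}

By Lemmas \ref{clean} and \ref{embed}, it is enough to prove the following special case.

\begin{conjecture} There is a constant $C$ such that $r_e(G)\leq Cn/r$ for every simple $r$-graph $G$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{AH} M. O. Albertson, R. Haas, Parsimonious edge coloring, Discrete Math. 148 (1996) 1--7.

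\bibitem{CFS} G. Chen, F. Folz, S. Shan, Sharp bounds for the Overfull Conjecture in graphs and multigraphs, arXiv:2611.32763 (2026).

\bibitem{CJZ} G. Chen, G. Jing, W. Zang, Proof of the Goldberg--Seymour conjecture on edge-colorings of multigraphs, J. Comb. Optim. 50 (2025), Paper No. 23.

\bibitem{CMS} G. Chen, J. McDonald, S. Shan, Towards the Overfull Conjecture II, arXiv:2607.02270 (2026).

\bibitem{CH} A. G. Chetwynd, A. J. W. Hilton, Star multigraphs with three vertices of maximum degree, Math. Proc. Cambridge Philos. Soc. 100 (1986) 303--317.

\bibitem{CKLOT} B. Csaba, D. K\"uhn, A. Lo, D. Osthus, A. Treglown, Proof of the 1-factorization and Hamilton decomposition conjectures, Mem. Amer. Math. Soc. 244 (2016).

\bibitem{Edmonds} J. Edmonds, Maximum matching and a polyhedron with 0,1-vertices, J. Res. Nat. Bur. Standards 69B (1965) 125--130.

\bibitem{FJ} A. Ferber, V. Jain, 1-factorizations of pseudorandom graphs, Random Structures Algorithms 57 (2020) 259--278.

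\bibitem{Holyer} I. Holyer, The NP-completeness of edge-coloring, SIAM J. Comput. 10 (1981) 718--720.

\bibitem{Kahn} J. Kahn, Asymptotics of the chromatic index for multigraphs, J. Combin. Theory Ser. B 68 (1996) 233--254.

\bibitem{KK} M. Kami\'nski, \L. Kowalik, Beyond the Vizing's bound for at most seven colors, SIAM J. Discrete Math. 28 (2014) 1334--1362.

\bibitem{Karger1} D. R. Karger, Random sampling in cut, flow, and network design problems, Math. Oper. Res. 24 (1999) 383--413.

\bibitem{Karger2} D. R. Karger, Minimum cuts in near-linear time, J. ACM 47 (2000) 46--76.

\bibitem{Meredith} G. H. J. Meredith, Regular $n$-valent $n$-connected nonHamiltonian non-$n$-edge-colorable graphs, J. Combin. Theory Ser. B 14 (1973) 55--60.

\bibitem{MS} V. V. Mkrtchyan, E. Steffen, Maximum $\Delta$-edge-colorable subgraphs of class II graphs, J. Graph Theory 70 (2012) 473--482.

\bibitem{NW} C. St. J. A. Nash-Williams, Edge-disjoint spanning trees of finite graphs, J. London Math. Soc. 36 (1961) 445--450.

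\bibitem{PadbergRao} M. W. Padberg, M. R. Rao, Odd minimum cut-sets and $b$-matchings, Math. Oper. Res. 7 (1982) 67--80.

\bibitem{PR} L. Perkovi\'c, B. Reed, Edge coloring regular graphs of high degree, Discrete Math. 165/166 (1997) 567--578.

\bibitem{PS} M. J. Plantholt, S. Shan, Edge coloring graphs with large minimum degree, arXiv:2105.05286 (2021).

\bibitem{Rizzi} R. Rizzi, Indecomposable $r$-graphs and some other counterexamples, J. Graph Theory 32 (1999) 1--15.

\bibitem{Seymour} P. D. Seymour, On multi-colourings of cubic graphs, and conjectures of Fulkerson and Tutte, Proc. London Math. Soc. 38 (1979) 423--460.

\bibitem{Tutte} W. T. Tutte, On the problem of decomposing a graph into $n$ connected factors, J. London Math. Soc. 36 (1961) 221--230.

\end{thebibliography}

\end{document}
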